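# Optimal boundary control of the nonstandard viscous Cahn–Hilliard system with rough and unbounded controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels proved existence of optimal controls and first-order conditions for Podio-Guidugli's phase separation model with a dynamic boundary condition. Their controls are bounded both pointwise and in $H^1(0,T;L^2(\Gamma))$. We prove their theorem in every dimension $d\ge2$, without time regularity of the controls and without their compatibility, domination and concavity hypotheses. For $d\le3$ we treat arbitrary closed convex sets of $L^2$ controls, also for the double obstacle potential. For singular potentials and mildly regular targets, we show that optimal controls are bounded even when no constraint is imposed. We also characterize quadratic growth by a second-order condition.

## 1. The problem and known results

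Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain with smooth boundary $\Gamma$. Put $Q=\Omega\times(0,T)$, $\Sigma=\Gamma\times(0,T)$ and $Q_t=\Omega\times(0,t)$. Writing $\rho_\Gamma$ for the trace of $\rho$, the state system is

$$(1+2g(\rho))\mu_t+\mu g'(\rho)\rho_t-\Delta\mu=0\ \text{ in }Q,\qquad \partial_n\mu=0\ \text{ on }\Sigma,\tag{1}$$

$$\rho_t-\Delta\rho+f'(\rho)=\sigma:=\mu g'(\rho)-\pi(\rho)\ \text{ in }Q,\tag{2}$$

$$\partial_t\rho_\Gamma-\Delta_\Gamma\rho_\Gamma+\partial_n\rho+f_\Gamma'(\rho_\Gamma)=\sigma_\Gamma:=u-\pi_\Gamma(\rho_\Gamma)\ \text{ on }\Sigma,\tag{3}$$

with $(\mu,\rho,\rho_\Gamma)(0)=(\mu_0,\rho_0,\rho_0|_\Gamma)$. The model case for $f$ and $f_\Gamma$ is
$$f_{\log}(r)=(1+r)\log(1+r)+(1-r)\log(1-r).$$

Throughout, $U\subset L^2(\Sigma)$ is nonempty, closed and convex. We minimize $J(u)=I(\mu,\rho)+\frac{\beta_6}2\|u\|^2_{L^2(\Sigma)}$ over $U$, where

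$$\begin{aligned}2I(\mu,\rho)={}&\beta_1\|\mu-\hat\mu_Q\|^2_{L^2(Q)}+\beta_2\|\rho-\hat\rho_Q\|^2_{L^2(Q)}+\beta_3\|\rho_\Gamma-\hat\rho_\Sigma\|^2_{L^2(\Sigma)}\\&+\beta_4\|\rho(T)-\hat\rho_\Omega\|^2_{L^2(\Omega)}+\beta_5\|\rho_\Gamma(T)-\hat\rho_\Gamma\|^2_{L^2(\Gamma)}.\end{aligned}$$

The weights $\beta_i$ are nonnegative and the targets are square integrable. Local minimality refers to the $L^2(\Sigma)$ norm.

Put $b=1+2g(\rho)$ and
$$M=b\partial_t+\tfrac12b_t-\Delta,\qquad M^*=-b\partial_t-\tfrac12b_t-\Delta,$$
so that (1) reads $M\mu=0$. With all nonlinearities evaluated at the state, the adjoint system is

$$M^*p=g'q+\beta_1(\mu-\hat\mu_Q),\qquad\partial_np=0,\qquad p(T)=0,\tag{4}$$

$$-q_t-\Delta q+f''q=F,\qquad-\partial_tq_\Gamma-\Delta_\Gamma q_\Gamma+\partial_nq+f_\Gamma''q_\Gamma=F_\Gamma,\qquad(q,q_\Gamma)(T)=q^T.\tag{5}$$

Here $q_\Gamma$ is the trace of $q$, and
$$F=g'(\mu p_t-\mu_tp)+(\mu g''-\pi')q+\beta_2(\rho-\hat\rho_Q),\qquad F_\Gamma=-\pi_\Gamma'q_\Gamma+\beta_3(\rho_\Gamma-\hat\rho_\Sigma),$$
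$$q^T=\big(\beta_4(\rho(T)-\hat\rho_\Omega),\ \beta_5(\rho_\Gamma(T)-\hat\rho_\Gamma)\big).$$
The first-order condition at $\bar u$ is

$$\int_\Sigma(q_\Gamma+\beta_6\bar u)(v-\bar u)\ge0\qquad\text{for all }v\in U.\tag{6}$$

**Known results.** To my knowledge, the best result for this problem is that of Colli, Gilardi and Sprekels [8, Theorems 4.1, 4.2 and Corollary 4.3]. It rests on their well-posedness theory [7], which requires $u\in H^1(0,T;L^2(\Gamma))$. For potentials whose derivatives blow up at $\pm1$, they prove existence of a minimizer and (4)–(6) under the following restrictions.

* **(R1)** $U$ is a bounded box intersected with a ball of $H^1(0,T;L^2(\Gamma))\cap L^\infty(\Sigma)$. Because of this ball, (6) gives no pointwise formula for $\bar u$ [8, Remark 4.4].
* **(R2)** The components of $q^T$ are in $H^1$, and the second is the trace of the first. This is a condition on the unknown optimal state. If $\beta_4=0<\beta_5$, it requires the boundary target to be attained exactly.
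* **(R3)** The boundary potential dominates: $|f'|\le C(1+|f_\Gamma'|)$.
* **(R4)** $g$ is nonnegative and concave, and $d=3$.

Colli and Sprekels [10] treated the double obstacle potential, still under (R1) and (R4). For the scalar Allen–Cahn equation with dynamic boundary condition, second-order conditions were obtained in [9, 17], for bounded boxes and under (R3). For semilinear equations with nonsingular nonlinearities, Casas and Wachsmuth [5] obtained bounded optimal controls without control constraints.

## 2. New results

### Notation and hypotheses

We write $\|\cdot\|_r$ for the $L^r$ norm on $Q$ or $\Sigma$, and $|\cdot|_r$ for the norm of $L^r(\Omega)$. We abbreviate $L^r(0,T;X)$ and $H^1(0,T;X)$ to $L^rX$ and $H^1X$.

Let $\mathcal H=L^2(\Omega)\times L^2(\Gamma)$ and $\mathcal V=\{v\in H^1(\Omega):v_\Gamma\in H^1(\Gamma)\}$. The map $v\mapsto(v,v_\Gamma)$ embeds $\mathcal V$ densely and compactly in $\mathcal H$. Set
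$$D(v,w)=\int_\Omega\nabla v\cdot\nabla w+\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma w_\Gamma,\qquad Y=H^1\mathcal H\cap L^2\mathcal V.$$
The weak form of (5) is

$$\int_0^T\!\big[(q,\zeta_t)_{\mathcal H}+D(q,\zeta)\big]+\int_Q(f''q-F)\zeta+\int_\Sigma(f_\Gamma''q_\Gamma-F_\Gamma)\zeta_\Gamma=(q^T,\zeta(T))_{\mathcal H}\tag{7}$$

for $\zeta\in Y$ with $\zeta(0)=0$.

Let $W_r(Q)=W^{1,r}(0,T;L^r(\Omega))\cap L^r(0,T;W^{2,r}(\Omega))$, and define $W_r(\Sigma)$ likewise. Put
$$N_r=\{v\in W_r(Q):\partial_nv=0\},\qquad X_r=\{v\in W_r(Q):v_\Gamma\in W_r(\Sigma)\},$$
$$\mathbb E_r=N_r\times X_r,\qquad\mathbb F_r=L^r(Q)\times L^r(Q)\times L^r(\Sigma).$$
A superscript $0$ means zero initial values.

We always assume (H1) and (H2). The other hypotheses are used only where stated.

* **(H1)** $g\in C^3[-1,1]$ with $b_*:=\min(1+2g)>0$, and $\pi,\pi_\Gamma\in C^2[-1,1]$. The functions $f,f_\Gamma\in C^3(-1,1)$ are convex, nonnegative and vanish at $0$.
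* **(H2)** $\mu_0\ge0$, $\max|\rho_0|<1$, and $(\mu_0,\rho_0)$ is the initial value of some $y_0\in\mathbb E_m$, where $(d+2)/2<m<\infty$.
* **(H3)** $d\le3$ and $\rho_0\in H^2(\Omega)$.
* **(S)** $f'(r)$ and $f_\Gamma'(r)$ tend to $\pm\infty$ as $r\to\pm1$.

The hypotheses of [8] imply all four. There $\mu_0,\rho_0\in H^2(\Omega)$, $\partial_n\mu_0=0$ and $\rho_0|_\Gamma\in H^2(\Gamma)$. For $m=11/4$ we have $H^2\subset W^{2-2/m,m}$ on $\Omega$ and on $\Gamma$. So $y_0$ is obtained by solving the Neumann heat equation for $\mu_0$, and the heat equation on $\Gamma$ followed by the Dirichlet problem for $\rho_0$.

### Bounded controls

A *regular solution* is a solution $(\mu,\rho)\in\mathbb E_m\subset C(\overline Q)^2$ of the state system with $\max|\rho|<1$. A *box* is a set $\{u\in L^2(\Sigma):u_*\le u\le u^*\}$ with measurable, possibly infinite, bounds.

The first theorem contains the main results of [8] and removes (R1)–(R4), keeping only a pointwise bound on the controls.

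**Theorem 1.** *Let $d\ge2$ and assume* (S).

(a) *Every $u\in L^\infty(\Sigma)$ has a unique regular solution $S(u)$, and $\mu\ge0$. Both $\|S(u)\|_{\mathbb E_m}$ and $(1-\max|\rho|)^{-1}$ are bounded in terms of $\|u\|_\infty$. The map $S$ extends to a $C^2$ map into $\mathbb E_m$ on an open subset of $L^m(\Sigma)$ containing $L^\infty(\Sigma)$.*

(b) *For $u\in L^\infty(\Sigma)$, the system (4)–(5) has a unique solution with $p\in N_2$ and $q\in L^2\mathcal V\cap H^1\mathcal V^*$. Moreover $J'(u)h=\int_\Sigma(q_\Gamma+\beta_6u)h$.*

(c) *If $U$ is bounded in $L^\infty(\Sigma)$, then a minimizer exists and every local minimizer satisfies (6). If $U$ is also a box and $\beta_6>0$, then*
$$\bar u=\min\{u^*,\max\{u_*,-q_\Gamma/\beta_6\}\}\quad\text{a.e. on }\Sigma.\tag{8}$$

### Square-integrable controls

Extend $f,f_\Gamma$ by their limits at $\pm1$ and by $+\infty$ outside $[-1,1]$. Define a convex lower semicontinuous functional on $\mathcal H$ by
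$$\Phi(v)=\tfrac12D(v,v)+\int_\Omega f(v)+\int_\Gamma f_\Gamma(v_\Gamma)\quad(v\in\mathcal V),\qquad\Phi=+\infty\text{ otherwise}.$$
A *variational solution* (compare [15]) is a pair $\mu\in N_2$, $\rho\in H^1\mathcal H\cap L^\infty\mathcal V$ satisfying the initial conditions, (1), and
$$\rho_t+\partial\Phi(\rho)\ni(\sigma,\sigma_\Gamma)\quad\text{in }\mathcal H,\text{ for a.e. }t.\tag{9}$$
Regular solutions are variational solutions, by Green's formula and convexity.

The next theorem does not assume (S). In particular it covers the double obstacle case, in which $f=f_\Gamma=0$ on $[-1,1]$.

**Theorem 2.** *Assume* (H3).

(a) *Every $u\in L^2(\Sigma)$ has a unique variational solution $S(u)$, and $I\circ S$ is weakly sequentially continuous. Hence a minimizer exists if $\beta_6>0$ or $U$ is bounded in $L^2(\Sigma)$.*

(b) *For every local minimizer $\bar u$ there are $p\in N_2$ and $q\in L^\infty\mathcal H\cap L^2\mathcal V$ satisfying (4) and (6), and satisfying (7) for all*
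$$\zeta=\theta(\rho)\phi,\qquad\theta\in C_c^1(-1,1),\quad\phi\in Y\cap L^\infty(Q),\quad\phi(0)=0.$$

(c) *In the double obstacle case, the reaction $\xi:=(\sigma,\sigma_\Gamma)-\rho_t-D(\rho,\cdot)$ lies in $L^2\mathcal H$. In (b) one can also require $\xi q=0$ a.e. in $Q$ and on $\Sigma$.*

Part (b) asserts (5) only off the contact set $\{|\rho|=1\}$. For singular potentials we can rule out contact at minimizers without imposing any bound on the controls.

Let $[u]_K=\max\{-K,\min\{K,u\}\}$. Call $U$ *stable under truncation* if $[U]_K\subset U$ for all large $K$. Examples are $L^2(\Sigma)$ itself and every box that contains a bounded function. We need one more hypothesis.

* **(T)** $\hat\mu_Q\in L^s(Q)$ and $\hat\rho_\Sigma\in L^s(\Sigma)$ for some $s>2$, and $\hat\rho_\Omega,\hat\rho_\Gamma$ are bounded.

**Theorem 3.** *Assume* (H3), (S), (T) *and $\beta_6>0$. For every $R$ there is $K(R)$ such that*
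$$J(u)\ge J([u]_K)+\tfrac{\beta_6}2\|u-[u]_K\|_2^2\qquad\text{if }\|u\|_2\le R\text{ and }K\ge K(R).\tag{10}$$
*If $U$ is stable under truncation, then every local minimizer is bounded, its state is regular, and the full system (4)–(6) holds. For a box, (8) holds.*

Boundedness of $\hat\rho_\Gamma$ is necessary when $U=L^2(\Sigma)$ and $\beta_5>0$. Indeed, at a bounded minimizer, $q_\Gamma=-\beta_6\bar u$ is bounded and belongs to $C([0,T];L^2(\Gamma))$, so $q_\Gamma(T)$ is bounded.

### Second-order conditions

For a box, let $\mathcal C$ be the cone of all $h\in L^2(\Sigma)$ such that $h\ge0$ where $\bar u=u_*$, $h\le0$ where $\bar u=u^*$, and $(q_\Gamma+\beta_6\bar u)h=0$ a.e.

**Theorem 4.** *Let $d\le3$ and $\beta_6>0$. Let $U$ be a box, and assume the hypotheses of Theorem 1(c) or all those of Theorem 3. Let $\bar u\in U\cap L^\infty(\Sigma)$ satisfy (6). Then $J''(\bar u)$ extends continuously to $L^2(\Sigma)$. If $\bar u$ is a local minimizer, then $J''(\bar u)h^2\ge0$ on $\mathcal C$. Moreover, $J''(\bar u)h^2>0$ on $\mathcal C\setminus\{0\}$ if and only if there are $c,\delta>0$ with*
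$$J(u)\ge J(\bar u)+c\|u-\bar u\|_2^2\qquad\text{for all }u\in U\text{ with }\|u-\bar u\|_2\le\delta.\tag{11}$$

### Method

The estimates in [7] differentiate (3) in time, which is why they need a time derivative of $u$. Three estimates replace this step:

1. a Hardy inequality with weight $\mu^2$, whose constant is independent of $\rho$ (Lemma 2);
2. a bound for $\rho_t$ that differentiates only the bulk equation (Lemma 4);
3. a bound for $\|q_\Gamma\|_\infty$ in terms of $\|u\|_2$, independent of the distance of $\rho$ from $\pm1$ (Lemma 6).

## 3. Linear theory

We use the following standard facts, for $1<r<\infty$.

**(E) Embeddings** ([14, Lemma II.3.3], [16]). The embedding $W_r(Q)\subset L^s(Q)$ is compact if $\frac1s>\frac1r-\frac2{d+2}$. For $s=\infty$ the target can be taken to be $C(\overline Q)$. The same holds on $\Sigma$ with $d+1$ in place of $d+2$. The gradient maps $W_r(Q)$ boundedly into $L^s(Q)$ if $s<\infty$ and $\frac1s\ge\frac1r-\frac1{d+2}$. The map $\partial_n:W_r(Q)\to L^r(\Sigma)$ is compact.

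Consequently, for $r\le m$, multiplication by $c\in L^m(Q)$ is compact from $W_r(Q)$ to $L^r(Q)$, with norm at most $C\|c\|_m$.

**(MR) Maximal regularity** ([11], [13], [14, §IV.9]). If $b\in C(\overline Q)$ is positive, then $b\partial_t-\Delta:N_r^0\to L^r(Q)$ is an isomorphism. The heat operator is an isomorphism from $W_r^0(\Sigma)$ onto $L^r(\Sigma)$, and from $\{v\in W_r^0(Q):v_\Gamma=0\}$ onto $L^r(Q)$. In the last case also $\|v\|_{L^2W^{2,r}}\le C\|v_t-\Delta v\|_{L^2L^r}$.

Functions in $W_r^0(\Sigma)$ extend along normals to functions in $W_r^0(Q)$. Hence $v\mapsto(v_t-\Delta v,\ \partial_tv_\Gamma-\Delta_\Gamma v_\Gamma)$ is an isomorphism from $X_r^0$ onto $L^r(Q)\times L^r(\Sigma)$.

**Lemma 1.** *Let $1<r\le m$, $0<b\in C(\overline Q)$, $c_0\in L^\infty(Q)$, $c_1,\dots,c_4\in L^m(Q)$ and $c_5\in L^\infty(\Sigma)$. Then*
$$L(\eta,\zeta)=\begin{pmatrix}b\eta_t-\Delta\eta+c_0\zeta_t+c_1\eta+c_2\zeta\\ \zeta_t-\Delta\zeta+c_3\eta+c_4\zeta\\ \partial_t\zeta_\Gamma-\Delta_\Gamma\zeta_\Gamma+\partial_n\zeta+c_5\zeta_\Gamma\end{pmatrix}$$
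*is an isomorphism from $\mathbb E_r^0$ onto $\mathbb F_r$. Its diagonal blocks on $N_r^0$ and $X_r^0$ are also isomorphisms.*

*Proof.* Obtain $L_0$ by deleting $\partial_n\zeta$ and the terms with $c_1,\dots,c_5$. It is triangular, so it is an isomorphism by (MR). This holds on every interval $(0,t)$. Hence $L_0^{-1}$ is causal: it preserves vanishing on $(0,t)$. By (E), $\mathcal K=(L-L_0)L_0^{-1}$ is compact and causal. By the Fredholm alternative, it suffices to show that $w+\mathcal Kw=0$ implies $w=0$.

Let $\tau$ be maximal with $w=0$ on $(0,\tau)$, and suppose $\tau<T$. Let $\chi$ be multiplication by the indicator of $(\tau,\tau+\delta)$. Causality gives $\chi w=-\chi\mathcal K\chi w$. As $\delta\to0$, $\chi\to0$ strongly, so $\|\chi\mathcal K\|\to0$ by compactness. Thus $\chi w=0$ for small $\delta$, a contradiction.

The claim on the blocks is the case $c_0=c_2=c_3=0$. ∎

Time reversal gives the corresponding statements for backward problems. It turns $M^*$ into an operator of the form $M$.

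## 4. A Hardy inequality for the chemical potential

Let $(\mu,\rho)$ be a regular solution. For $v\in N_m$ and $k\ge2$, multiplying $Mv$ by $k|v|^{k-2}v$ gives

$$\frac d{dt}\int_\Omega b|v|^k+\frac{4(k-1)}k\int_\Omega\big|\nabla|v|^{k/2}\big|^2=\Big(1-\frac k2\Big)\int_\Omega b_t|v|^k+k\int_\Omega|v|^{k-2}v\,Mv.\tag{12}$$

Taking $v=\mu$ and $k=2$ bounds $\mu$ in $L^\infty L^2$, independently of $u$. Testing (1) with the negative part of $\mu$ shows in the same way that $\mu\ge0$.

The next proof uses a time integral familiar from reaction–diffusion systems with mass control [12]. See [2] for related one-sided interpolation inequalities.

**Lemma 2.** *With $C$ depending only on $\Omega,T,g,m$ and $|\mu_0|_\infty$,*
$$\int_\Omega\mu(t)^2\phi^2\le C\|\phi\|^2_{H^1(\Omega)}\qquad(\phi\in H^1(\Omega),\ 0\le t\le T),\tag{13}$$
$$\|\mu\|_{2m}^2\le C(1+\|\rho_t\|_m).\tag{14}$$

*Proof.* Put $V(x,t)=\int_0^t\mu(x,\tau)^2d\tau$ and $\Lambda=\max(1+2g)\,|\mu_0|_\infty^2$. Equation (1) gives $(b\mu^2)_t=2\mu\Delta\mu=\Delta(\mu^2)-2|\nabla\mu|^2$. Hence, for every $t$ and every $0\le\psi\in H^1(\Omega)\cap L^\infty(\Omega)$,
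$$\int_\Omega\big(b(t)\mu(t)^2-\Lambda\big)\psi+\int_\Omega\nabla V(t)\cdot\nabla\psi\le0.\tag{15}$$

We claim that $V\le\lambda t$, where $\lambda=1+\Lambda/b_*$. Otherwise $V-\lambda t$ has a maximum $\gamma>0$ over $\overline Q$, attained at some time $t_0>0$. At every maximum point $(x,t_0)$ we have $\mu^2=V_t\ge\lambda$, and so $b\mu^2>\Lambda$. By continuity and compactness, for small $\delta>0$ this strict inequality holds at time $t_0$ on the support of
$$\psi=(V(t_0)-\lambda t_0-\gamma+\delta)^+.$$
Since $\psi\not\equiv0$ and $\nabla V(t_0)\cdot\nabla\psi=|\nabla\psi|^2$, this contradicts (15).

Now let $\phi\in H^1(\Omega)$ be bounded and take $\psi=e^{V(t)}\phi^2$. Then
$$\nabla V\cdot\nabla\psi=e^V\big(|\phi\nabla V+\nabla\phi|^2-|\nabla\phi|^2\big).$$
So (15) and $0\le V\le\lambda T$ give
$$b_*\int_\Omega\mu^2\phi^2\le e^{\lambda T}\int_\Omega\big(|\nabla\phi|^2+\Lambda\phi^2\big).$$
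By density, (13) follows.

Finally let $k=2m-2$. Apply (13) with $\phi=\mu(t)^{k/2}$, then (12) with $v=\mu$, then Hölder's inequality:
$$\int_Q\mu^{2m}\le C\int_Q\big(|\nabla\mu^{k/2}|^2+\mu^k\big)\le C+C\int_Q(1+|\rho_t|)\mu^k\le C+C(1+\|\rho_t\|_m)\|\mu\|_{2m}^{2m-2}.$$
This gives (14). ∎

## 5. Proof of Theorem 1

**Lemma 3.** *Assume* (S). *If $\|u\|_\infty\le R$, every regular solution satisfies $\|(\mu,\rho)\|_{\mathbb E_m}\le C(R)$ and $\max|\rho|\le r_1(R)<1$. The same constants work when $\mu_0,\rho_0,\pi,\pi_\Gamma,u$ are all multiplied by $\alpha\in[0,1]$.*

*Proof.* All constants below are uniform in $\alpha$.

*Step 1: the singular terms.* Choose $r_0\in(\max|\rho_0|,1)$ with $|f_\Gamma'(\pm r_0)|\ge R+\max|\pi_\Gamma|$. Let $G$ be nondecreasing and locally Lipschitz on $(-1,1)$, with $G=0$ on $[-r_0,r_0]$. Put $\hat G(r)=\int_0^rG\ge0$. Then $(f_\Gamma'(\rho_\Gamma)-\sigma_\Gamma)G(\rho_\Gamma)\ge0$. Testing (2)–(3) with $G(\rho)$ and dropping nonnegative terms gives
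$$\int_\Omega\hat G(\rho(t))+\int_{Q_t}(f'(\rho)-\sigma)G(\rho)\le0.\tag{16}$$

Take $G(r)=\operatorname{sgn}(r)\big((|f'(r)|-K)^+\big)^{m-1}$ with $K=\max|f'(\pm r_0)|$. Hölder's inequality gives $\|(|f'(\rho)|-K)^+\|_m\le\|\sigma\|_m$. Therefore
$$\|f'(\rho)\|_m\le C(1+\|\mu\|_m).$$
Testing (3) alone with $|f_\Gamma'(\rho_\Gamma)|^{m-2}f_\Gamma'(\rho_\Gamma)$ gives
$$\|f_\Gamma'(\rho_\Gamma)\|_m\le C(1+\|\partial_n\rho\|_m).$$

*Step 2: the bound for $\rho$.* Subtract the lifting of the initial data and apply (MR). By Step 1 and (14),
$$\|\rho\|_{X_m}\le C\big(1+\|\mu\|_m+\|\partial_n\rho\|_m\big)\le C\big(1+\|\rho\|_{X_m}^{1/2}+\|\partial_n\rho\|_m\big).$$
Since $\partial_n$ is compact, $\|\partial_n\rho\|_m\le\delta\|\rho\|_{X_m}+C_\delta\|\rho\|_m$ for every $\delta>0$. As $|\rho|\le1$, we obtain $\|\rho\|_{X_m}\le C$.

*Step 3: the bound for $\mu$.* By Step 2 and (E), $b$ lies in a fixed compact set of positive functions in $C(\overline Q)$. The inverses of $b\partial_t-\Delta$ are therefore uniformly bounded, and
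$$\|\mu\|_{N_m}\le C(1+\|\mu\|_\infty\|\rho_t\|_m)\le C(1+\|\mu\|_\infty).$$
By (E), $\|\mu\|_\infty\le\delta\|\mu\|_{N_m}+C_\delta\|\mu\|_2$. Hence $\|\mu\|_{N_m}\le C$ and $\|\sigma\|_\infty\le C_0$.

*Step 4: separation.* Choose $r_1\in[r_0,1)$ with $|f'(\pm r_1)|\ge C_0$. Then (16) with $G(r)=r-[r]_{r_1}$ gives $|\rho|\le r_1$. ∎

**Proof of (a).** The set $\mathcal O=\{(\mu,\rho)\in\mathbb E_m:\max|\rho|<1\}$ is open and convex. Write (1)–(3) as $A(y)=(0,0,u)$, with $y=(\mu,\rho)$. By (H1) and the embedding into $C(\overline Q)^2$, the map $A:\mathcal O\to\mathbb F_m$ is $C^2$. Its derivative is
$$A'(y)(\eta,\zeta)=\big(M\eta+2g'\mu_t\zeta+\mu(g'\zeta)_t,\ \ B\zeta-(g'\eta,0)\big),$$
where
$$B\zeta=\big(\zeta_t-\Delta\zeta+(f''+\pi'-\mu g'')\zeta,\ \ \partial_t\zeta_\Gamma-\Delta_\Gamma\zeta_\Gamma+\partial_n\zeta+(f_\Gamma''+\pi_\Gamma')\zeta_\Gamma\big).$$
This operator has the form in Lemma 1, and so does its average over any segment in $\mathcal O$. The difference of two regular solutions lies in the kernel of such an average. This proves uniqueness.

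For existence, consider the set of $\alpha\in[0,1]$ for which the scaled problem of Lemma 3 has a regular solution.

* It contains $0$, with solution $y=0$.
* It is open, by Lemma 1 and the implicit function theorem in the variable $y-\alpha y_0\in\mathbb E_m^0$.
* It is closed. By Lemma 3 and (E), a sequence of solutions has a subsequence converging weakly in $\mathbb E_m$ and uniformly on $\overline Q$ to a point of $\mathcal O$. This suffices to pass to the limit in every term.

So it contains $1$. The implicit function theorem and uniqueness also give the $C^2$ extension of $S$, with $A'(y)S'(u)h=(0,0,h)$.

**Proof of (b).** The functional $I$ is continuous and quadratic on $\mathbb E_2$. By Lemma 1 with $r=2$, there is exactly one $\mathbf p=(p,q,q_\Gamma)\in\mathbb F_2$ with
$$(\mathbf p,A'(y)z)_{\mathbb F_2}=I'(y)z\qquad\text{for all }z=(\eta,\zeta)\in\mathbb E_2^0.\tag{17}$$
Taking $z=S'(u)h$ gives the formula for $J'$. It remains to identify (17) with (4)–(5).

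For any $p\in N_2$ with $p(T)=0$, the products $b_tp$ and $\mu_tp$ lie in $L^2(Q)$ by (E). Integration by parts gives
$$\int_QpM\eta=\int_Q\eta M^*p,\qquad\int_Qp\big(2g'\mu_t\zeta+\mu(g'\zeta)_t\big)=\int_Qg'(\mu_tp-\mu p_t)\zeta.$$
For such $p$, (17) is therefore equivalent to (4) together with
$$\int_0^T((q,q_\Gamma),B\zeta)_{\mathcal H}=\int_Qg'(\mu p_t-\mu_tp)\zeta+I'(y)(0,\zeta)\qquad(\zeta\in X_2^0).\tag{18}$$

For fixed $p\in N_2$, (5) is a linear parabolic problem with bounded coefficients and $L^2$ data. By Lions' theorem it has a unique weak solution in $L^2\mathcal V\cap H^1\mathcal V^*$. This solution satisfies (18) by Green's formula. It is the only solution of (18) in $L^2\mathcal H$, because $B$ is onto.

It remains to check that the component $p$ in (17) lies in $N_2$ and vanishes at $T$. Let $\tilde p\in N_2$ solve (4) with the $q$ from (17), using Lemma 1. Taking $\zeta=0$ in (17) gives $\int_Q(p-\tilde p)M\eta=0$ for all $\eta\in N_2^0$. Since $M$ is onto, $p=\tilde p$.

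**Proof of (c).** A minimizing sequence has a subsequence converging weakly-\* in $L^\infty(\Sigma)$ to some $u\in U$. As in the closedness argument above, the states converge uniformly to $S(u)$. Hence $u$ is a minimizer. At a local minimizer, $J'(\bar u)(v-\bar u)\ge0$ for all $v\in U$, which is (6). For a box and $\beta_6>0$, (6) is equivalent to (8). ∎

## 6. Estimates that depend only on the $L^2$ norm of the control

In this section assume (H3). Put $f_\varepsilon=f+\varepsilon f_{\log}$ and $f_{\Gamma,\varepsilon}=f_\Gamma+\varepsilon f_{\log}$ for $0<\varepsilon\le1$. We also allow $\varepsilon=0$ if (S) holds. These potentials satisfy (H1) and (S). Let $S_\varepsilon$ be the solution map given by Theorem 1, and let $\Phi_\varepsilon$ be the corresponding energy. Since $f_{\log}$ is bounded,
$$\Phi\le\Phi_\varepsilon\le\Phi+C\varepsilon.$$

Let $u\in L^\infty(\Sigma)$ with $\|u\|_2\le R$, and let $(\mu,\rho)=S_\varepsilon(u)$. **Constants in this section may depend on $R$, but not on $\varepsilon$ or $\|u\|_\infty$.**

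**Lemma 4.** $\|\rho\|_{H^1\mathcal H\cap L^\infty\mathcal V}+\|\rho_t\|_{L^2L^3}\le C$.

*Proof.* Testing (2)–(3) with $\rho_t$ gives
$$\int_0^t\|\rho_t\|_{\mathcal H}^2+\Phi_\varepsilon(\rho(t))=\Phi_\varepsilon(\rho_0)+\int_0^t((\sigma,\sigma_\Gamma),\rho_t)_{\mathcal H}.\tag{19}$$
By the chain rule [3, Lemme 3.3], this identity also holds for variational solutions, with $\Phi$ in place of $\Phi_\varepsilon$. Since $\|\mu\|_{L^\infty L^2}\le C$, the first bound follows.

*Step 1: a pointwise majorant for $\rho_t$.* For $t<0$ set $\rho=\rho_0$ and $\sigma=f_\varepsilon'(\rho_0)-\Delta\rho_0$, so that (2) still holds. On $(0,T)$ we have $\sigma\in H^1L^2$. At $t=0$, $\sigma$ has a jump $z_0$ with $|z_0|_2\le C$.

Let $\delta_\tau$ be the backward difference quotient in time. Then $z=\delta_\tau\rho\in W_2^0(Q)$ satisfies
$$z_t-\Delta z+cz=\delta_\tau\sigma$$
with a bounded coefficient $c\ge0$.

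For $\psi\in C_c^\infty(Q)$, let $w$ be the smooth solution of $-w_t-\Delta w=\psi$, $w|_\Sigma=0$, $w(T)=0$. Suppose $\psi\ge0$, so that $w\ge0$. Let $j(r)=\sqrt{r^2+\nu^2}-\nu$ with $\nu>0$. Multiply the equation for $z$ by $j'(z)w$ and integrate by parts. Since $j''\ge0$, $rj'(r)\ge0$ and $|j'|\le1$,
$$\int_Qj(z)\psi\le-\int_\Sigma j(z_\Gamma)\partial_nw+\int_Q|\delta_\tau\sigma|\,w.$$
Letting $\nu\to0$ and then $\tau\to0$ gives
$$\int_Q|\rho_t|\psi\le-\int_\Sigma|\partial_t\rho_\Gamma|\,\partial_nw+\int_Q|\sigma_t|\,w+\int_\Omega|z_0|\,w(0).$$

By (MR) and the trace embedding $W^{1,3/2}(\Omega)\to L^2(\Gamma)$, we have $\|\partial_nw\|_2\le C\|\psi\|_{L^2L^{3/2}}$ for $\psi$ of any sign. So the first term on the right equals $\int_QZ_1\psi$ for a function $Z_1$ with
$$\|Z_1\|_{L^2L^3}\le C\|\partial_t\rho_\Gamma\|_2\le C.$$
The other two terms sum to $\int_QZ_2\psi$, where $Z_2\in L^2H_0^1\cap H^1H^{-1}$ solves
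$$\partial_tZ_2-\Delta Z_2=|\sigma_t|,\qquad Z_2(0)=|z_0|.$$
Hence $|\rho_t|\le Z_1+Z_2$ a.e. in $Q$.

*Step 2: closing the estimate.* By (13) and the Sobolev and Poincaré inequalities,
$$|\mu\rho_t|_2\le C|Z_1|_3(1+|\nabla\mu|_2)+C|\nabla Z_2|_2.$$
Testing (1) with $\mu_t$ therefore gives, for some constant $C_1>0$,
$$\frac d{dt}|\nabla\mu|_2^2+b_*|\mu_t|_2^2+|\mu\rho_t|_2^2\le C|\mu\rho_t|_2^2\le C|Z_1|_3^2(1+|\nabla\mu|_2^2)+C_1|\nabla Z_2|_2^2.$$
Also $|\sigma_t|\le C(|\mu_t|+|\mu\rho_t|+|\rho_t|)$. Testing the equation for $Z_2$ with $2C_1Z_2$ and using Young's inequality gives
$$C_1\frac d{dt}|Z_2|_2^2+2C_1|\nabla Z_2|_2^2\le b_*|\mu_t|_2^2+|\mu\rho_t|_2^2+|\rho_t|_2^2+C|Z_2|_2^2.$$
Adding these, we find that $E=|\nabla\mu|_2^2+C_1|Z_2|_2^2$ satisfies
$$E'+C_1|\nabla Z_2|_2^2\le C(1+|Z_1|_3^2)(1+E)+|\rho_t|_2^2.$$
Gronwall's lemma bounds $Z_2$ in $L^2H^1\subset L^2L^3$. ∎

**Lemma 5.** *For $v\in N_2$ and $0<t\le T$,*
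$$\|v\|_{L^\infty(0,t;H^1)}+\|v\|_{W_2(Q_t)}\le C\big(\|v(0)\|_{H^1}+\|Mv\|_{L^2(Q_t)}\big).\tag{20}$$
*Let $2<s<5/2$ and $\frac1\ell=\frac1s-\frac25$, so that $\ell>10$. For $v\in N_m\cup N_2^0$,*
$$\|v\|_\ell\le C\big(|v(0)|_\infty+\|Mv\|_s\big).\tag{21}$$
*The time-reversed estimates hold for $M^*$. In particular, $\|\mu\|_{N_2}+\|\mu\|_{L^\infty L^6}+\|\mu\|_\ell\le C$.*

*Proof.* We have $|b_tv|_2\le C|b_t|_3\|v\|_{H^1}$, and $\int_0^T|b_t|_3^2\le C$ by Lemma 4. Testing $Mv$ with $v_t$ gives
$$\frac d{dt}\|v\|_{H^1}^2+b_*|v_t|_2^2\le C(1+|b_t|_3^2)\|v\|_{H^1}^2+C|Mv|_2^2.$$
Gronwall's lemma and elliptic regularity give (20).

For $v\in N_m$, use (12) with $k=3\ell/5$ and put $w=|v|^{k/2}$. We have $\int_\Omega|b_t|w^2\le|b_t|_3|w|_2|w|_6$. Young's inequality, Gronwall's lemma and the embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$ give
$$\|v\|_\ell^k=\|w\|_{10/3}^2\le C\big(|v(0)|_\infty^k+\|Mv\|_s\|v\|_\ell^{k-1}\big).$$
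Here we used $\frac1s+\frac{k-1}\ell=1$. This proves (21) for $v\in N_m$. For $v\in N_2^0$, approximate $Mv$ by its truncations and use Lemma 1. ∎

**Lemma 6.** *Let $(p,q)$ be the adjoint state for $u$ and the potentials $f_\varepsilon,f_{\Gamma,\varepsilon}$. Then*
$$\|p\|_{N_2}+\|q\|_{L^\infty\mathcal H\cap L^2\mathcal V}+\int_Qf_\varepsilon''q^2+\int_\Sigma f_{\Gamma,\varepsilon}''q_\Gamma^2\le C.$$
*If* (T) *holds, then also $\|q_\Gamma\|_\infty\le C$.*

*Proof.* By (4) and (20),
$$\|p_t\|_{L^2(t,T;L^2)}+\|p\|_{L^\infty(t,T;L^6)}\le C\big(1+\|q\|_{L^2(t,T;L^2)}\big).$$
Since $\mu$ is bounded in $L^\infty L^6$ and $\mu_t$ in $L^2(Q)$, the same right-hand side bounds $\|F\|_{L^2(t,T;L^{3/2})}$. Test (5) with $q$ on $(t,T)$ and use $H^1(\Omega)\subset L^3(\Omega)$. The terms with $f_\varepsilon''$ and $f_{\Gamma,\varepsilon}''$ are nonnegative, so Young's inequality and Gronwall's lemma give the first estimate. In particular, $q$ is bounded in $L^{10/3}(Q)$ and $q_\Gamma$ in $L^4(\Sigma)$.

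Now assume (T), with $s<5/2$ without loss of generality. By (4) and (21), $\|p\|_\ell\le C$. Hence
$$\|F\|_r+\|F_\Gamma\|_s\le C,\qquad\text{where }\ \frac1r=\frac12+\frac1\ell,\quad\frac53<r<2.$$

We also know that $F\in L^2(Q)$, although without a uniform bound. So Lemma 1 gives $Z\in X_2$ with
$$-Z_t-\Delta Z=|F|,\qquad-\partial_tZ_\Gamma-\Delta_\Gamma Z_\Gamma+\partial_nZ=|F_\Gamma|,\qquad Z(T)=0.$$
Testing with $Z^-$ shows $Z\ge0$. By (T) and $|\rho|\le1$, both components of $q^T$ are bounded by a constant $\kappa$. Test the equations for $\pm q-Z-\kappa$ with the positive part of this function. Where that part is nonzero we have $\pm q>0$, so the potential terms have the favorable sign. We obtain
$$|q|\le Z+\kappa\quad\text{in }Q\text{ and on }\Sigma.$$

It remains to bound $Z_\Gamma$. Lemma 1 with exponent $r$ gives $\|Z\|_{X_r}\le C$. By (E), $\nabla Z$ is bounded in $L^{5r/(5-r)}(Q)$. Put $s_1=4r/(5-r)$. Then $s_1>2$ because $r>5/3$, and $(s_1-1)\frac r{r-1}=\frac{5r}{5-r}$. The trace inequality for $W^{1,1}(\Omega)$ and Hölder's inequality give
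$$\int_\Sigma|\nabla Z|^{s_1}\le C\int_Q|\nabla Z|^{s_1-1}\big(|\nabla Z|+|\nabla^2Z|\big)\le C.$$
Thus $Z_\Gamma$ solves a backward heat equation on $\Gamma$ whose right-hand side is bounded in $L^{\min(s,s_1)}(\Sigma)$. Since $\min(s,s_1)>2\ge(d+1)/2$, (MR) and (E) give $\|Z_\Gamma\|_\infty\le C$. ∎

The next proof uses the variable $\mu\sqrt{1+2g(\rho)}$ from [6].

**Lemma 7.** *Let $(\tilde\mu,\tilde\rho)$ be any variational solution for the energy $\Phi$ and a control $\tilde u\in L^2(\Sigma)$. Then*
$$\|\mu-\tilde\mu\|_2^2+\|\rho-\tilde\rho\|^2_{L^\infty\mathcal H\cap L^2\mathcal V}\le C\big(\|u-\tilde u\|_2^2+\varepsilon\big),$$
*where $C$ also depends on $\|\tilde\mu\|_{N_2}$.*

*Proof.* Put $\eta=\mu-\tilde\mu$, $\zeta=\rho-\tilde\rho$, $a=\sqrt{1+2g(\rho)}$ and $\tilde a=\sqrt{1+2g(\tilde\rho)}$. Equation (1) says $a(a\mu)_t=\Delta\mu$, and likewise for the second solution. Therefore
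$$a\big(a\eta+(a-\tilde a)\tilde\mu\big)_t=\Delta\eta+(1-a/\tilde a)\Delta\tilde\mu.$$

Let $\varphi\in N_2$ solve $M^*\varphi=-a(a\varphi)_t-\Delta\varphi=\eta1_{(0,t)}$ with $\varphi(T)=0$. Then $\varphi=0$ on $(t,T)$, and (20) gives
$$\|(a\varphi)_t\|_2+\|\varphi\|_{L^\infty L^6}\le C\|\eta\|_{L^2(Q_t)}.$$
Testing the equation for $\eta$ with $\varphi$ yields
$$\begin{aligned}\int_{Q_t}\eta^2&=\int_{Q_t}\big[(a-\tilde a)\tilde\mu\,(a\varphi)_t+(1-a/\tilde a)\varphi\,\Delta\tilde\mu\big]\\&\le C\|\zeta\|_{L^2(0,t;L^3)}\big(\|\tilde\mu\|_{L^\infty L^6}+\|\Delta\tilde\mu\|_2\big)\|\eta\|_{L^2(Q_t)}.\end{aligned}$$
So $\|\eta\|_{L^2(Q_t)}\le C\|\zeta\|_{L^2(0,t;L^3)}$.

If $\omega\in\partial\Phi(w)$, then $\Phi(v)\ge\Phi(w)+(\omega,v-w)_{\mathcal H}+\frac12D(v-w,v-w)$ for $v\in\mathcal V$. The same holds for $\Phi_\varepsilon$. Add these inequalities for the two solutions, and use $\Phi\le\Phi_\varepsilon\le\Phi+C\varepsilon$:
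$$\frac12\frac d{dt}\|\zeta\|_{\mathcal H}^2+D(\zeta,\zeta)\le C\Big(\varepsilon+\|u-\tilde u\|_{L^2(\Gamma)}^2+|\eta|_2^2+|\tilde\mu|_3|\zeta|_3^2+\|\zeta\|_{\mathcal H}^2\Big).$$
Integrate in time, insert the bound for $\eta$, and use $|\zeta|_3^2\le\delta|\nabla\zeta|_2^2+C_\delta|\zeta|_2^2$. Gronwall's lemma finishes the proof. ∎

## 7. Proof of Theorem 2

**(a)** We first record a compactness statement. Let $u_k\rightharpoonup u$ in $L^2(\Sigma)$ and $0\le\varepsilon_k\to0$. Let $(\mu_k,\rho_k)$ be variational solutions for $u_k$ and $\Phi_{\varepsilon_k}$ that are bounded in $N_2\times(H^1\mathcal H\cap L^\infty\mathcal V)$. By (E) and [16, Corollary 4], a subsequence converges weakly-\* in this space and strongly in $L^6(Q)\times C([0,T];\mathcal H)$.

Since $|\rho_k|\le1$, we can pass to the limit in (1). By lower semicontinuity, we can also pass to the limit in
$$\int_0^T\Phi(\rho_k)\le\int_0^T\Phi(v)+C\varepsilon_k+\int_0^T\big((\sigma_k,\sigma_{\Gamma,k})-\partial_t\rho_k,\ \rho_k-v\big)_{\mathcal H}\qquad(v\in L^2\mathcal H).$$
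The limit inequality is equivalent to (9). So the limit is a variational solution for $u$ and $\Phi$, it obeys the same bounds, and the values of $I$ converge.

Apply this to $S_{1/k}([u]_k)$, using Lemmas 4 and 5. This gives existence, with bounds depending only on $\|u\|_2$. By Lemma 7, every variational solution for $u$ is the limit of this sequence, which gives uniqueness. The compactness statement with $\varepsilon_k=0$ now shows that $I\circ S$ is weakly sequentially continuous. The direct method gives a minimizer.

**(b)** We use Barbu's adapted cost functional [1] and a deep quench approximation as in [10], together with a projection of the control.

Let $\bar u$ minimize $J$ on $U_\delta=\{u\in U:\|u-\bar u\|_2\le\delta\}$, and let $(\mu,\rho)=S(\bar u)$. Fix an orthonormal basis of $L^2(\Sigma)$ consisting of bounded functions. Let $P_k$ be the orthogonal projection onto the span of its first $k$ elements. Define
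$$J_k(u)=I(S_{1/k}(P_ku))+\tfrac{\beta_6}2\|u\|_2^2+\tfrac12\|u-\bar u\|_2^2.$$
By Theorem 1, the first term is $C^1$ and weakly continuous on $L^2(\Sigma)$. So $J_k$ has a minimizer $u_k$ on $U_\delta$.

Along a subsequence, $u_k\rightharpoonup u\in U_\delta$, and then $P_ku_k\rightharpoonup u$. The inequality $J_k(u_k)\le J_k(\bar u)$ and the compactness statement give
$$J(u)+\tfrac12\limsup\|u_k-\bar u\|_2^2\le J(\bar u)\le J(u).$$
Thus $u_k\to\bar u$ and $P_ku_k\to\bar u$ strongly.

Let $(\mu_k,\rho_k)=S_{1/k}(P_ku_k)$, with adjoint state $(p_k,q_k)$. For large $k$ the ball constraint is inactive, so
$$\int_\Sigma\big(P_kq_{k,\Gamma}+\beta_6u_k+u_k-\bar u\big)(v-u_k)\ge0\qquad(v\in U).$$
By Lemma 6, along a subsequence $p_k\rightharpoonup p$ in $N_2$ and $q_k\to q$ weakly-\* in $L^\infty\mathcal H\cap L^2\mathcal V$. This gives (6). The functions $\mu_k$ and $p_k$ converge strongly in $L^6(Q)$. Hence (4) passes to the limit, $F_k\rightharpoonup F$ in $L^{3/2}(Q)$, and $F_{\Gamma,k}\rightharpoonup F_\Gamma$ in $L^2(\Sigma)$. Also $q_k^T\to q^T$ in $\mathcal H$.

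Next we show that $\rho_k\to\rho$ strongly in $Y$. Lemma 7 gives convergence in $L^2\mathcal V$. The sources $(\sigma_k,\sigma_{\Gamma,k})$ converge strongly in $L^2\mathcal H$, so the right-hand side of (19) at $t=T$ converges. Since $\Phi(\rho(T))\le\liminf\Phi_{1/k}(\rho_k(T))$, comparison with (19) for $\rho$ gives
$$\limsup\|\partial_t\rho_k\|_{L^2\mathcal H}\le\|\rho_t\|_{L^2\mathcal H}.$$
So the time derivatives converge strongly as well.

For $\theta$ and $\phi$ as in the theorem, it follows that $\theta(\rho_k)\phi\to\theta(\rho)\phi$ in $Y$ and, along a subsequence, boundedly a.e. Moreover $(f_{1/k}''\theta)(\rho_k)\to(f''\theta)(\rho)$ boundedly a.e., and likewise on $\Sigma$. We can therefore pass to the limit in (7) for $q_k$ with $\zeta=\theta(\rho_k)\phi$.

**(c)** Put $\xi_k=f_{\log}'(\rho_k)/k$ and $c_k=f_{\log}''(\rho_k)/k$. Testing the state equations with $\xi_k$ bounds $\xi_k$ in $L^2\mathcal H$. Hence $\xi_k\rightharpoonup\xi$ in that space. Since $(f_{\log}')^2\le Cf_{\log}''$, Lemma 6 gives
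$$\|\xi_kq_k\|^2_{L^2\mathcal H}\le C/k.$$

Test (5) with $[q_k]_\nu/\nu$ and let $\nu\to0$. This bounds $c_kq_k$ in $L^1(Q)$ and in $L^1(\Sigma)$. Since $H^2(\Omega)\subset\mathcal V\cap C(\overline\Omega)$, the derivative $\partial_tq_k$ is bounded in $L^1(0,T;H^2(\Omega)^*)$. By [16, Corollary 4], $q_k\to q$ strongly in $L^2\mathcal H$. So $\xi_kq_k\rightharpoonup\xi q$ in $L^1$, and $\xi q=0$. ∎

## 8. Proof of Theorem 3

Let $C(R)$ be the bound for $\|q_\Gamma\|_\infty$ in Lemma 6 with $\varepsilon=0$, and put $K(R)=C(R)/\beta_6$.

First let $u$ be bounded, with $\|u\|_2\le R$, and let $K\ge K(R)$. Set $h=u-[u]_K$ and $u_\tau=[u]_K+\tau h$ for $0\le\tau\le1$. Then $|u_\tau|\le|u|$ and $u_\tau h=K|h|+\tau h^2$. By Theorem 1(b),
$$J'(u_\tau)h\ge\int_\Sigma\big[(\beta_6K-C(R))|h|+\beta_6\tau h^2\big]\ge\beta_6\tau\|h\|_2^2.$$
Integrating over $\tau$ gives (10). For unbounded $u$, apply this to $[u]_n$ and let $n\to\infty$. This is allowed because $J$ is continuous on $L^2(\Sigma)$, by Theorem 2(a).

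Let $\bar u$ be a local minimizer. For large $K$ we have $[\bar u]_K\in U$, and $[\bar u]_K\to\bar u$ in $L^2(\Sigma)$. Hence $J([\bar u]_K)\ge J(\bar u)$ for large $K$, and (10) forces $\bar u=[\bar u]_K$.

So Theorem 1(a),(b) applies at $\bar u$. For $v\in U$ and large $K$ we have $J'(\bar u)([v]_K-\bar u)\ge0$. Letting $K\to\infty$ gives (6), and (8) follows for a box. ∎

## 9. Proof of Theorem 4

We follow the scheme of Casas and Tröltzsch [4].

*The second derivative.* Let $u$ be bounded, $y=S(u)$, and $z=(\eta,\zeta)=A'(y)^{-1}(0,0,h)$. Differentiating $A(S(u))=(0,0,u)$ twice and using (17) gives
$$J''(u)h^2=\mathcal Q_u(h)+\beta_6\|h\|_2^2,\qquad\mathcal Q_u(h)=I''z^2-\langle\mathbf p,A''(y)z^2\rangle.$$
Here
$$\begin{aligned}\langle\mathbf p,A''(y)z^2\rangle={}&\int_Qp\big[(2g''\mu_t+\mu g'''\rho_t)\zeta^2+4g'\zeta\eta_t+2g''\rho_t\eta\zeta+2g'\eta\zeta_t+2\mu g''\zeta\zeta_t\big]\\&+\int_Qq\big[(f'''+\pi''-\mu g''')\zeta^2-2g''\eta\zeta\big]+\int_\Sigma q_\Gamma(f_\Gamma'''+\pi_\Gamma'')\zeta_\Gamma^2.\end{aligned}$$
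Each term is a product of a continuous coefficient, one $L^2$ factor (a time derivative, $q$ or $q_\Gamma$), and at most three factors from $W_2$. For $d\le3$, $W_2$ embeds compactly in $L^6$, both on $Q$ and on $\Sigma$. By Lemma 1 with $r=2$, $\mathcal Q_u$ is therefore a continuous quadratic form on $L^2(\Sigma)$.

We claim that
$$\mathcal Q_{v_k}(h_k)\to\mathcal Q_{\bar u}(h)\quad\text{if }v_k\in L^\infty(\Sigma),\ v_k\to\bar u\text{ in }L^m(\Sigma),\ h_k\rightharpoonup h\text{ in }L^2(\Sigma).\tag{22}$$
Indeed, the states converge in $\mathbb E_m$. By (E), the operators $A'(S(v_k))$ then converge in $\mathcal L(\mathbb E_2^0,\mathbb F_2)$. So $z_k\rightharpoonup z$ in $\mathbb E_2$, and $\mathbf p_k\to\mathbf p$ in $\mathbb F_2$ by (17). By (4) and Lemma 1, $p_k\to p$ in $N_2$. In each product above, the coefficient converges uniformly, the $L^2$ factor weakly, and the remaining factors strongly in $L^6$. Finally, $\zeta_k(T)$ converges weakly in $\mathcal V$, hence strongly in $\mathcal H$, so $I''z_k^2$ converges. This proves (22).

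*Necessity.* Suppose (11) holds with some $c\ge0$. The case $c=0$ is local minimality. For $h\in\mathcal C$ put
$$h_k=\min\{k(u^*-\bar u),\ \max\{k(u_*-\bar u),[h]_k\}\}.$$
Then $|h_k|\le\min(|h|,k)$ and $h_k\to h$ in $L^2(\Sigma)$. Also $J'(\bar u)h_k=0$, and $\bar u+\tau h_k\in U$ for $0\le\tau\le1/k$. Taylor's formula gives $J''(\bar u)h_k^2\ge2c\|h_k\|_2^2$. Letting $k\to\infty$ proves both necessity claims.

*Sufficiency.* Assume $J''(\bar u)h^2>0$ on $\mathcal C\setminus\{0\}$, and fix $K\ge\|\bar u\|_\infty$. We first prove (11) for controls with $|u|\le K$.

If it fails, there are $u_k\in U$ with $|u_k|\le K$ such that
$$0<\tau_k:=\|u_k-\bar u\|_2\to0,\qquad J(u_k)<J(\bar u)+\tau_k^2/k.$$
Then $u_k\to\bar u$ in $L^m(\Sigma)$. Along a subsequence, $h_k=(u_k-\bar u)/\tau_k$ converges weakly to some $h$ satisfying the sign conditions in the definition of $\mathcal C$. By Taylor's formula, for some $v_k$ on the segment from $\bar u$ to $u_k$,
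$$\frac1{\tau_k}\int_\Sigma(q_\Gamma+\beta_6\bar u)h_k+\frac12\big(\mathcal Q_{v_k}(h_k)+\beta_6\big)<\frac1k.$$
Since $U$ is a box, (6) makes the integrand nonnegative a.e. By (22), the integral tends to $0$. Hence $h\in\mathcal C$ and $\mathcal Q_{\bar u}(h)+\beta_6\le0$. As $\beta_6>0$, this forces $h\ne0$. As $\|h\|_2\le1$, it also gives $J''(\bar u)h^2\le0$, a contradiction.

This settles bounded boxes. In the setting of Theorem 3, take $K\ge K(\|\bar u\|_2+1)$ so large that $K\ge\|\bar u\|_\infty$ and $[U]_K\subset U$. Let $c$ and $\delta\le1$ be the constants just obtained for this $K$. If $u\in U$ and $\|u-\bar u\|_2\le\delta$, then also $\|[u]_K-\bar u\|_2\le\delta$. By (10),
$$J(u)-J(\bar u)\ge\tfrac{\beta_6}2\|u-[u]_K\|_2^2+c\|[u]_K-\bar u\|_2^2\ge\tfrac12\min\{c,\beta_6/2\}\,\|u-\bar u\|_2^2.$$
This is (11). ∎

## References

[1] V. Barbu, *Optimal Control of Variational Inequalities*, Pitman, 1984.

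[2] H. Bouton, L. Desvillettes, H. Dietert, Global strong solutions for the triangular Shigesada–Kawasaki–Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2503.08186.

[3] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[4] E. Casas, F. Tröltzsch, Second order analysis for optimal control problems: improving results expected from abstract theory, *SIAM J. Optim.* 22 (2012).

[5] E. Casas, D. Wachsmuth, A note on existence of solutions to control problems of semilinear partial differential equations, *SIAM J. Control Optim.* 61 (2023).

[6] P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, Global existence and uniqueness for a singular/degenerate Cahn–Hilliard system with viscosity, *J. Differential Equations* 254 (2013); arXiv:1205.4979.

[7] P. Colli, G. Gilardi, J. Sprekels, Global existence for a nonstandard viscous Cahn–Hilliard system with dynamic boundary condition, *SIAM J. Math. Anal.* 49 (2017); arXiv:1608.00854.

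[8] P. Colli, G. Gilardi, J. Sprekels, Optimal boundary control of a nonstandard viscous Cahn–Hilliard system with dynamic boundary condition, *Nonlinear Anal.* 170 (2018); arXiv:1609.07046.

[9] P. Colli, J. Sprekels, Optimal control of an Allen–Cahn equation with singular potentials and dynamic boundary condition, *SIAM J. Control Optim.* 53 (2015); arXiv:1212.2359.

[10] P. Colli, J. Sprekels, Optimal boundary control of a nonstandard Cahn–Hilliard system with dynamic boundary condition and double obstacle inclusions, arXiv:1702.01907.

[11] R. Denk, M. Hieber, J. Prüss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, *Math. Z.* 257 (2007).

[12] K. Fellner, J. Morgan, B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 37 (2020).

[13] M. Hieber, J. Prüss, Heat kernels and maximal $L^p$-$L^q$ estimates for parabolic evolution equations, *Comm. Partial Differential Equations* 22 (1997).

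[14] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.

[15] A. Miranville, S. Zelik, The Cahn–Hilliard equation with singular potentials and dynamic boundary conditions, *Discrete Contin. Dyn. Syst.* 28 (2010).

[16] J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* 146 (1987).

[17] J. Sprekels, F. Tröltzsch, Second-order sufficient conditions for sparse optimal control of singular Allen–Cahn systems with dynamic boundary conditions, arXiv:2303.16708.
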